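\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm, enumerate, tikz}
\usetikzlibrary{arrows}

\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}
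\newtheorem{alg}[lem]{Algorithm}

\tikzset{rv/.style={circle, draw, thick, minimum size=7mm, inner sep=.5mm},
da/.style={->, very thick, color=blue}, ba/.style={<->, very thick, color=red}}

\title{Consistent, tractable structure learning for\\ discrete nested Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The nested Markov model contains every equality constraint that a DAG with latent variables places on discrete observed variables, including the Verma constraints, which are not conditional independences. We give an algorithm that recovers the graph, up to equality of nested models, from almost every distribution in the model. Suppose that there are $n$ variables, and that no district together with its parents has more than $k$ members. The algorithm then makes $O(n^2)+n2^{O(k\log k)}$ tests, and runs in polynomial time for fixed $k$. We show that the exponent $k\log k$ cannot be improved. A version that uses only margins of $k+1$ variables is consistent, and for a given strength of dependence needs a sample size that is logarithmic in $n$.
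\end{abstract}

\section{Introduction}

When some variables of a directed acyclic graph (DAG) model are hidden, the others obey equality constraints that go beyond conditional independence. For discrete variables these constraints are completely known: they define the nested Markov model, which is smooth and can be fitted to data. A principal reason for studying them is that they separate causal structures which conditional independence cannot. To exploit this we must be able to find the graph, and the only general method known to succeed has been to examine all the candidates. In this paper we show that the graph can be assembled from a small number of local problems.

\begin{exm}\label{exm:intro}
In Figure \ref{fig:intro}(a), let $X_1$ and $X_3$ be successive treatments, $X_2$ and $X_4$ responses with an unmeasured common cause, and $X_a$ and $X_b$ two determinants of the first treatment. No conditional independence holds among $X_1,\dots,X_4$, and the independences in the whole graph say nothing about the causal order of $X_2,X_3,X_4$. However,
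\begin{equation}\label{eqn:verma}
\sum_{x_2} p(x_2 \,|\, x_1)\cdot p(x_4\,|\,x_1,x_2,x_3)
\end{equation}
is constant in $x_1$, and this singles out one assignment of roles to those three variables. Note that we cannot even write down (\ref{eqn:verma}) until we have guessed that assignment.

We might try every graph on each of a few small margins, and then piece the winners together. This meets two difficulties. First, the winners are not unique. The graph in Figure \ref{fig:intro}(b) describes the margin over $X_1,\dots,X_4$ perfectly, but if we accept its account of the edges into $1,2,4$ then there is no way to attach $a$ and $b$. Second, the evidence for an edge may lie in another margin. The distribution of $X_1,X_2,X_3$ is unrestricted, and only $X_4$ reveals that 2 precedes 3.
\end{exm}

\begin{figure}
\begin{center}
\begin{tikzpicture}[>=stealth]
\begin{scope}
\node[rv] (a) at (-1.2,.7) {$a$};
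\node[rv] (b) at (-1.2,-.7) {$b$};
\node[rv] (1) at (0,0) {1};
\node[rv] (2) at (1.5,0) {2};
\node[rv] (3) at (3,0) {3};
\node[rv] (4) at (4.5,0) {4};
\draw[da] (a) -- (1); \draw[da] (b) -- (1);
\draw[da] (1) -- (2); \draw[da] (2) -- (3); \draw[da] (3) -- (4);
\draw[da] (1) to[bend right=40] (3);
\draw[ba] (2) to[bend left=40] (4);
\node at (2,-1.4) {(a)};
\end{scope}
\begin{scope}[xshift=7cm]
\node[rv] (1) at (0,0) {1};
\node[rv] (2) at (1.5,0) {2};
\node[rv] (3) at (3,0) {3};
\node[rv] (4) at (4.5,0) {4};
\draw[ba] (1) -- (2); \draw[da] (2) -- (3); \draw[da] (3) -- (4);
\draw[da] (1) to[bend right=40] (3);
\draw[ba] (2) to[bend left=40] (4);
\node at (2.25,-1.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A graph with a Verma constraint. (b) A graph that gives the correct nested model for the margin over $\{1,2,3,4\}$.}
\label{fig:intro}
\end{center}
\end{figure}

We prove that both difficulties can always be overcome without backtracking. Whether a variable may be treated as childless is decided by the margin over that variable and its Markov blanket. Moreover, among the best local graphs in which it is childless, any one that gives it a smallest district is correct about that district. This is so even though the other members of the district may have many descendants that the margin omits.

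\subsection{Earlier Work and the Present Contribution}

Constraints such as (\ref{eqn:verma}) go back to \citet{robins:86} and \citet{verma:90}. \citet{tian:02} showed how to derive them from a given graph, and \citet{richardson:23} built the nested Markov model from them. Our starting point is the parameterization of the discrete model by \citet{evans:19}, together with the theorem of \citet{evans:18} that there are no further equality constraints.

Learning from conditional independence alone is well understood. The FCI algorithm is sound and complete \citep{spirtes:00, zhang:08}, and a variant needs only polynomially many tests when the maximal ancestral graph has bounded degree \citep{claassen:13}. The closest precedent for our method is that of \citet{akbari:21}, who remove one variable at a time and use $O(n^2+nk^22^k)$ tests, with $k$ measured in the maximal ancestral graph. We borrow their scheme of elimination and of updating Markov blankets. They orient edges at the end with the rules of FCI, which make no use of Verma constraints.

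For nested models, \citet{shpitser:09} use Verma constraints to test individual edges. \citet{shpitser:12} propose a tabu search, with no guarantee that it finds the right model, and \citet{shpitser:14} list the equivalence classes on four variables. \citet{richardson:23} leave a general theory of search to future work. In the linear Gaussian case \citet{bhattacharya:21} optimize a non-convex score, and \citet{vanommen:24} decides whether two given bow-free graphs impose the same algebraic constraints.

Here we solve the search problem for discrete nested models, at a cost that is polynomial whenever $k$ is bounded. Our algorithm returns a member of the true nested equivalence class, for every graph and almost every distribution (Theorem \ref{thm:main}). It needs no knowledge of the causal order or of $k$, and no assumption about the latent variables. It makes $O(n^2)+n2^{O(k\log k)}$ tests (Theorem \ref{thm:cost}). The growth from $2^{O(k)}$ to $2^{O(k\log k)}$ is the unavoidable price of using Verma constraints (Theorem \ref{thm:lower}). Corollary \ref{cor:sample} gives a finite-sample guarantee.

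Section \ref{sec:graphs} sets out the graphical notions we need, and Section \ref{sec:nested} studies nested models and their margins. Section \ref{sec:local} proves the two results that take us from a margin to the whole graph. The algorithm and main theorems are in Section \ref{sec:main}, and Section \ref{sec:exm} has examples.

\section{Acyclic directed mixed graphs}\label{sec:graphs}

\begin{dfn}
An \emph{acyclic directed mixed graph} (ADMG) $\G$ has a finite vertex set $V$, directed edges that form no cycle, and bidirected edges between distinct vertices. Two vertices may be joined by an edge of each kind. For $S\subseteq V$, let $\pa(S)$ be the set of vertices with a child in $S$. The \emph{family} and the \emph{sterile subset} of $S$ are
\[
\fa(S)\equiv S\cup\pa(S), \qquad \st(S)\equiv S\sm\pa(S).
\]
A non-empty set is \emph{connected} if it is connected by the bidirected edges within it, and the maximal connected sets are the \emph{districts}. The \emph{width} of $\G$ is the largest value of $|\fa(D)|$ over districts $D$.
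\end{dfn}

All our graphs are ADMGs. A set $A$ is \emph{ancestral} if $\pa(A)\subseteq A$. We write $\G_A$ for the induced subgraph on $A$, and $\G[C]$ for the collection of edges whose arrowheads all lie in $C$. The word `last' refers to a topological ordering, which is arbitrary unless specified. The interval $[B,B']$ consists of the sets that contain $B$ and are contained in $B'$.

The \emph{latent projection} $\G^U$ has vertex set $U\subseteq V$. It contains $u\to w$ if $\G$ has a directed path from $u$ to $w$ with no interior vertex in $U$. It contains $u\leftrightarrow w$ if $\G$ has a path between them with arrowheads at both ends, no colliders, and no interior vertex in $U$. Projection preserves ancestral relations within $U$. If $C$ is a union of districts and $\fa(C)\subseteq U$, then $C$ is also a union of districts of $\G^U$, and $\G^U[C]=\G[C]$.

\subsection{Parameterizing Sets}

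The next definition is a nested version of the parameterizing sets of \citet{hu:20}; compare also \citet{evans:18}.

\begin{dfn}
A connected set $S$ \emph{carries} $B$ if $\st(S)\subseteq B\subseteq\fa(S)$. A set that has a carrier is a \emph{parameterizing set}, and the collection of these is $\PS(\G)$.
\end{dfn}

Every singleton is a parameterizing set, and the width is the size of the largest one. In Figure \ref{fig:intro}(a), the only non-empty subsets of $\{1,2,3,4\}$ with no carrier are $\{1,4\}$ and $\{1,3,4\}$.

\begin{lem}\label{lem:carrier}
Let $B\in\PS(\G)$.
\begin{enumerate}[(a)]
\item The last vertex of $B$ is the last vertex of each of its carriers, and there is a largest carrier, $\sigma(B)=\sigma_\G(B)$.
\item If $T\cup\sigma(B)$ is connected and $\st(T)\subseteq\fa(\sigma(B))$, then $T\subseteq\sigma(B)$. In particular, for a parameterizing set $B'\subseteq\fa(\sigma(B))$, the set $\sigma(B')$ is either contained in $\sigma(B)$ or disjoint from it.
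\item If $\sigma(B)$ carries $B'$ then $\sigma(B')=\sigma(B)$. Thus vertices outside $\st(\sigma(B))$ may be deleted from $B$ without changing $\sigma(B)$.
\item A childless vertex lies in $B$ if and only if it lies in $\sigma(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The last vertex of a carrier $S$ is sterile, so it lies in $B$, and nothing in $\fa(S)$ follows it. Hence any two carriers meet, and their union is a carrier.

(b) A sterile vertex of $T\cup\sigma(B)$ lies in $\fa(\sigma(B))$ but not in $\pa(\sigma(B))$, so it is in $\st(\sigma(B))\subseteq B$. Therefore $T\cup\sigma(B)$ carries $B$.

Part (c) follows from (b), and (d) from the definition.
\end{proof}

Two parameterizing sets \emph{overlap} in $\G$ if their largest carriers meet. For a union of districts $C$, let $\PS_C(\G)$ consist of the $B\in\PS(\G)$ with $\sigma(B)\subseteq C$; equivalently, of those whose last vertex is in $C$.

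\begin{cor}\label{cor:proj}
Let $C$ be a union of districts with $\fa(C)\subseteq U$, and let $B\subseteq U$ have its last vertex in $C$. Then $B$ has the same carriers, if any, in $\G$ as in $\G^U$.
\end{cor}

\begin{proof}
A carrier in either graph lies in $C$, and $\G^U[C]=\G[C]$.
\end{proof}

\section{Nested Markov Models}\label{sec:nested}

Each variable $X_v$ takes values in a fixed finite set $\X_v$ with at least two elements, one of which we call 0. The margin of a distribution $p$ over $X_U$ is written $p_U$.

\begin{dfn}\label{dfn:nested}
Let $p$ be a strictly positive distribution, and fix a topological ordering of $\G$. Starting from $R=V$ and the kernel $q_V=p$, we may repeatedly either:
\begin{enumerate}[(i)]
\item remove a vertex $h\in\st(R)$ from $R$, and sum $q_R$ over $x_h$; or
\item replace $R$ by a district $D$ of $\G_R$, and $q_R$ by the product over $d\in D$ of its conditional distributions for $X_d$ given the earlier variables in $R$.
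\end{enumerate}
The sets obtained are called \emph{reachable}. We say that $p$ is in the \emph{nested model} $\N(\G)$ if every kernel $q_R$ obtained in this way depends only upon $x_{\fa(R)}$. Two graphs are \emph{equivalent} if their nested models are equal.
\end{dfn}

This is the recursive factorization of \citet{evans:19}, restricted to positive distributions; the choice of ordering is immaterial. For a union of districts $C$, the same definition started from $R=C$ gives a model $\N(\G[C])$ of positive kernels for $X_C$ given $X_{\pa(C)\sm C}$. We rely on the following published results.

\begin{prop}\label{prop:known}
Let $\G$ be an ADMG.
\begin{enumerate}[(a)]
\item \citep{evans:19} The model $\N(\G)$ is the image of an open subset of $\mathbb{R}^{d(\G)}$ under a polynomial map with a smooth inverse. Here
\[
d(\G)=\sum_S \prod_{v\in\st(S)}(|\X_v|-1)\prod_{v\in\pa(S)}|\X_v|,
\]
where the sum is over connected reachable sets. The same holds for $\N(\G[C])$, summing over $S\subseteq C$. Further, $\N(\G)$ consists of the products of one kernel from each $\N(\G[D])$, as $D$ ranges over the districts.
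\item \citep{tian:02, richardson:23, evans:18} If a DAG with latent variables has latent projection $\G$, then its positive observed margins lie in $\N(\G)$. If the latent state-spaces are unrestricted, then any polynomial that vanishes on all these margins vanishes on $\N(\G)$.
\item \citep{shpitser:18} The graph $\G$ is equivalent to its \emph{maximal arid projection} $\G^\dagger$. This has at most one edge between any two vertices, and contains $u\to w$ exactly when $u\in\pa_\G(\sigma_\G(\{w\}))$. Its bidirected edges lie within districts of $\G$.
\end{enumerate}
\end{prop}

In (c) we have written $\sigma_\G(\{w\})$ for the smallest reachable set containing $w$; the proof of Lemma \ref{lem:chart} shows that these are the same. Let $\N(\G)_U\equiv\{p_U: p\in\N(\G)\}$.

\begin{lem}\label{lem:alg}
\begin{enumerate}[(a)]
\item $\N(\G)$ is the set of positive solutions of a system of polynomial equations. A polynomial vanishes either on all of $\N(\G)$, or on a subset of measure zero. The same is true of $\N(\G[C])$.
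\item $\N(\G)_U\subseteq\N(\G^U)$, and adding edges to $\G$ can only enlarge $\N(\G)$. If $A$ is ancestral then $\N(\G)_A=\N(\G_A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernels in Definition \ref{dfn:nested} are rational functions of $p$ with positive denominators. With Proposition \ref{prop:known}(a) this gives (a). The first two claims of (b) hold for the margins of a latent variable DAG, and are expressed by polynomial equations, so they follow from Proposition \ref{prop:known}(b). For the last, $\G^A=\G_A$, and a member of $\N(\G_A)$ can be extended by adding independent variables.
\end{proof}

\subsection{Behaviour Near Independence}

As in \citet{evans:18, evans:20}, we compare models by expanding them around a positive product distribution $\mu=\prod_v\mu_v$. A function is \emph{centred} in $x_v$ if averaging over that argument with respect to $\mu_v$ gives zero. Let $\Lambda_B$ be the space of functions of $x_B$ that are centred in each argument. Every function of $x_V$ is uniquely a sum of \emph{components} in the spaces $\Lambda_B$, $B\subseteq V$.

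\begin{lem}\label{lem:polymer}
Let $S_1,\dots,S_m$ be connected sets, and let $h_i$ be a function of $x_{\fa(S_i)}$ that is centred in $x_v$ for each $v\in\st(S_i)$. For $R\subseteq V$ define
\begin{equation}\label{eqn:polymer}
Z_R\equiv\sum_I\prod_{i\in I}h_i,
\end{equation}
where the sum is over all $I\subseteq\{1,\dots,m\}$ such that the sets $S_i$, $i\in I$, are disjoint subsets of $R$. Then $\mu Z_V$ satisfies every polynomial equation that holds on $\N(\G)$. If it is positive, it lies in $\N(\G)$.
\end{lem}

\begin{proof}
The function $Z_R$ depends only upon $x_{\fa(R)}$, and factorizes over the districts of $\G_R$. Suppose $v\in\st(R)$. A term in which some $S_i$ contains $v$ is centred in $x_v$, and the other terms do not involve $x_v$. So averaging $Z_R$ over $x_v$ gives $Z_{R\sm\{v\}}$.

For small $h_i$ every $Z_R$ is positive, and these facts show that each step in Definition \ref{dfn:nested} leads from a kernel $\mu_RZ_R$ to the kernel of the same form for the new set. Hence $\mu Z_V\in\N(\G)$. In general, replace each $h_i$ by $th_i$; a polynomial identity in $t$ that holds near zero also holds at $t=1$.
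\end{proof}

Sums of the form (\ref{eqn:polymer}) are known in statistical mechanics as polymer partition functions \citep{gruber:71}. Given $f=(f_B: B\in\PS(\G))$ with $f_B\in\Lambda_B$, we write $Z^\G(f)$ for the function $Z_V$ built from the pairs $(\sigma(B),f_B)$.

\begin{lem}\label{lem:chart}
We have $d(\G)=\sum_{B\in\PS(\G)}\dim\Lambda_B$, and $f\mapsto\mu Z^\G(f)$ is a diffeomorphism from a neighbourhood of zero onto a neighbourhood of $\mu$ in $\N(\G)$.
\end{lem}

\begin{proof}
A minimal reachable set containing $\sigma(B)$ is connected, and its sterile vertices lie in $\sigma(B)$. By Lemma \ref{lem:carrier}(b) it equals $\sigma(B)$. Conversely, let $S$ be a carrier of $B$. Then $\st(\sigma(B))\subseteq B\sm\pa(S)\subseteq S$, so a sequence of steps that retains $S$ retains all of $\sigma(B)$. If $S$ is reachable it follows that $S=\sigma(B)$.

Thus $\PS(\G)$ is the disjoint union of the intervals $[\st(S),\fa(S)]$ over connected reachable sets, which gives the formula. The derivative of $Z^\G$ at zero is the injective map $f\mapsto\sum_Bf_B$, so the second claim follows from Lemma \ref{lem:polymer} and the inverse function theorem.
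\end{proof}

\begin{cor}\label{cor:equal}
If $\N(\G)\subseteq\N(\G')$ then $\PS(\G)\subseteq\PS(\G')$, with equality if and only if the graphs are equivalent. In particular, equivalent graphs have the same width.
\end{cor}

\begin{proof}
The inclusion follows by comparing tangent spaces at $\mu$. If equality holds then $\N(\G)$ contains an open piece of $\N(\G')$, and we apply Lemma \ref{lem:alg}(a).
\end{proof}

\subsection{Margins}

Since the variables outside $U$ have only finitely many states, $\N(\G)_U$ may have smaller dimension than $\N(\G^U)$. The next result shows that it never lies in a nested model of smaller dimension. It also gives a second-order condition, which is our main tool.

\begin{dfn}
A graph $\LL$ with vertex set $U$ \emph{covers} $\G$ on $U$ if $\N(\G)_U\subseteq\N(\LL)$. It is \emph{tight} for $\G$ on $U$ if, in addition, $\PS(\LL)=\PS(\G^U)$.
\end{dfn}

\begin{prop}\label{prop:margin}
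Let $\LL$ cover $\G$ on $U$.
\begin{enumerate}[(a)]
\item $\PS(\G^U)\subseteq\PS(\LL)$. Hence the tight graphs are precisely the covering graphs of least dimension, and $\G^U$ is one of them.
\item Let $C$ be a union of districts of $\G$ with $\fa(C)\subseteq U$. Suppose that distinct sets $B_1\in\PS_C(\G^U)$ and $B_2\in\PS(\G^U)$ overlap in exactly one of $\G^U$ and $\LL$. Then
\[
[B_1\sd B_2,\;B_1\cup B_2]\subseteq\PS(\LL).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in U$ take $\mu_v(0)=1/3$ and $\chi_v\equiv\mathbf{1}\{x_v=0\}-\mu_v(0)$, and put $\chi_B\equiv\prod_{v\in B}\chi_v\in\Lambda_B$. Let $\kappa$ be 0 if $B_1,B_2$ overlap in $\G^U$, and 1 otherwise. We show in Appendix \ref{sec:app} that, for small $s,t$ and every $B\in\PS(\G^U)$, the model $\N(\LL)$ contains
\begin{equation}\label{eqn:families}
\mu_U(1+t\chi_B) \qquad\text{and}\qquad \mu_U(1+s\chi_{B_1}+t\chi_{B_2}+\kappa st\chi_{B_1}\chi_{B_2}).
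\end{equation}
The first family and Lemma \ref{lem:chart} give (a).

Write the second family as $\mu_UZ^\LL(f(s,t))$, with $f$ smooth. By uniqueness, the only non-zero entry of $f(s,0)$ is $s\chi_{B_1}$, and that of $f(0,t)$ is $t\chi_{B_2}$. Define $\kappa'$ in the same way as $\kappa$, using $\LL$. Comparing coefficients of $st$ shows that
\[
(\kappa-\kappa')\chi_{B_1}\chi_{B_2}\in\bigoplus_{B\in\PS(\LL)}\Lambda_B.
\]
Now $\kappa\neq\kappa'$ and $\chi_v^2=2/9+\chi_v/3$, so the left-hand side has a non-zero component for every set in the stated interval.
\end{proof}

We also need to be able to transplant part of a local graph into $\G$.

\begin{lem}\label{lem:exchange}
Let $\LL$ be tight for $\G$ on $U$. Let $C$ be a union of districts of $\G$ with $\fa(C)\subseteq U$, and $E$ a union of districts of $\LL$, such that $\PS_E(\LL)=\PS_C(\G)$. Then $E=C$, and replacing $\G[C]$ by $\LL[C]$ gives an ADMG equivalent to $\G$.
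\end{lem}

\begin{proof}
Call the common collection $\mathcal{C}$. Its singletons show that $E=C$. Let $f$ be zero outside $\mathcal{C}$. In a non-constant term of $Z^\G(f)$, the last vertex involved lies in $C$. It occurs in only one factor, since the largest carriers are disjoint, so the term is centred in that variable. By Corollary \ref{cor:proj}, the components of $Z^\G(f)$ indexed by $\PS(\LL)\sm\mathcal{C}$ therefore vanish. The same holds for $Z^\LL(g)$ when $g$ is zero outside $\mathcal{C}$.

By the inverse function theorem, any small values of the components indexed by $\mathcal{C}$ are attained by exactly one small such $f$, and by exactly one small such $g$. Both $\mu_UZ^\G(f)$ and $\mu_UZ^\LL(g)$ lie in $\N(\LL)$. Near $\mu_U$, a member $\mu_UZ$ of that model is determined by the components of $Z$ indexed by $\PS(\LL)$, so $Z^\G(f)=Z^\LL(g)$. Thus $\N(\G[C])$ and $\N(\LL[C])$ share a piece that is open in each, and by Lemma \ref{lem:alg}(a) they are equal. Given the district factorization, it only remains to check acyclicity.

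Take $u\notin C$ and $w\in C$. There is a directed path from $u$ to $w$ in $\G[C]$ if and only if the margin over $X_w$ of some kernel in $\N(\G[C])$ depends upon $x_u$. Indeed, given a path we can make each of its vertices a noisy copy of the one before; if there is no path we sum out the non-ancestors of $w$. Hence $\G[C]$ and $\LL[C]$ contain such paths for the same pairs $(u,w)$. A directed cycle in the new graph must visit a vertex outside $C$. Replacing each of its passages into and through $C$ by a path in $\G[C]$ would give a closed directed walk in $\G$, which is impossible.
\end{proof}

\section{Childless Vertices and Their Districts}\label{sec:local}

\begin{dfn}
The \emph{window} of a vertex $v$ is the union of the sets $\fa(D)$ that contain $v$, where $D$ ranges over districts.

The graph $\fh_v(\G)$ is obtained by making $v$ latent, giving it a new child that takes over the name $v$, and forming the latent projection. Explicitly, each edge $v\to c$ is replaced by $v\leftrightarrow c$, and the former children of $v$ are joined to one another by bidirected edges. Each former child $c$ also gains $u\to c$ whenever $u\to v$, and gains $u\leftrightarrow c$ whenever $u\leftrightarrow v$ and $u\neq c$.
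\end{dfn}

The vertex $v$ is childless in $\fh_v(\G)$, and every topological ordering of $\G$ is one of $\fh_v(\G)$.

\begin{prop}\label{prop:sink}
Let $U$ be the window of $v$. If $v$ is childless in some graph $\LL$ that is tight for $\G$ on $U$, then $\fh_v(\G)$ is equivalent to $\G$.
\end{prop}

\begin{proof}
We first show that, in $\G$,
\begin{equation}\label{eqn:removable}
\text{if $B_1,B_2\in\PS(\G)$ contain $v$ and do not overlap, then $[B_1\sd B_2,B_1\cup B_2]\subseteq\PS(\G)$.}
\end{equation}
Let $C$ be the union of the districts whose families contain $v$, so that $U=\fa(C)$ and $B_1,B_2\in\PS_C(\G)$. These sets overlap in $\LL$ by Lemma \ref{lem:carrier}(d), so Proposition \ref{prop:margin}(b) puts the interval in $\PS(\G^U)$. The last vertex of $B_1\cup B_2$ is in $C$, and lies in only one of the two sets because they do not overlap in $\G$. It therefore belongs to every set in the interval, and Corollary \ref{cor:proj} gives (\ref{eqn:removable}).

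The new observed variable may be a copy of the one made latent, so Proposition \ref{prop:known}(b) gives $\N(\G)\subseteq\N(\fh_v(\G))$. By Corollary \ref{cor:equal} it suffices to take $B$ with a carrier $S'$ in $\fh_v(\G)$, and to show that $B\in\PS(\G)$. All notation below refers to $\G$. If $S'$ contains no child of $v$ then it carries $B$ in $\G$. Otherwise the set $Q=S'\cup\{v\}$ satisfies $B\subseteq\fa(Q)$, and
\begin{equation}\label{eqn:web}
\st(Q)\subseteq B\sm\{v\},\qquad v\in\fa(S)\text{ for every district $S$ of }\G_Q.
\end{equation}
The second property holds because a district that contains neither $v$ nor a child of $v$ meets no new bidirected edge, while $S'$ is connected in $\fh_v(\G)$.

The sets satisfying (\ref{eqn:web}) are closed under union, so there is a largest one, $R$. Let $S_1,\dots,S_m$ be the districts of $\G_R$, where $S_1$ contains the last vertex $\ell$ of $R$. Note that $\ell\in B\sm\{v\}$. If $m=1$ then $R$ carries $B$, so assume $m\geq2$.

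If $B'\in\PS(\G)$ and $v\in B'\subseteq\fa(R)$, then $R\cup\sigma(B')$ satisfies (\ref{eqn:web}), so $\sigma(B')$ lies within one of the $S_i$. In particular, a set that contains $v$ and is carried by $S_i$ has largest carrier $S_i$. By (\ref{eqn:removable}), for $i\geq2$ the set $\fa(S_1)\cup\fa(S_i)$ is in $\PS(\G)$. Its largest carrier contains $\ell$, and so lies in $S_1$. It follows that $\fa(R)=\fa(S_1)$. By Lemma \ref{lem:carrier}(b), every parameterizing subset of $\fa(R)$ that contains $\ell$ now has its largest carrier in $S_1$.

Start from the set $B\cup\{v\}\cup\st(S_1)\cup(R\sm S_1)$, which $S_1$ carries. Delete the vertices of $(\st(S_1)\cup\{v\})\sm B$ one at a time, leaving $v$ until the end. By (\ref{eqn:web}), each such vertex $u$ lies in $\fa(S_i)$ for some $i\geq2$. The set $S_i\cup\{u,v\}$ is contained in the current set and does not overlap it, so by (\ref{eqn:removable}) the deletion leaves us in $\PS(\G)$. The remaining vertices outside $B$ are not in $S_1$, and may be deleted by Lemma \ref{lem:carrier}(c). Hence $B\in\PS(\G)$.
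\end{proof}

Example \ref{exm:intro} shows that the district of a childless vertex can differ between equivalent graphs. We next prove that there is a smallest choice. The idea of working with as few bidirected edges as possible appears, for ancestral graphs, in \citet{zhang:05}.

\begin{prop}\label{prop:district}
Let $D$ be a district of $\G$, let $U=\fa(D)$, and let $v\in D$ be childless in $\G^U$. Suppose that whenever $u\leftrightarrow w$ is an edge in $D$, with $u\neq v$ and $w$ not an ancestor of $u$, adding $u\to w$ strictly enlarges $\PS(\G)$. Let $\LL$ be tight for $\G$ on $U$, and let $v$ be childless in $\LL$ with district $E$. Then $\PS_D(\G)\subseteq\PS_E(\LL)$.
\end{prop}

\begin{proof}
Put $\PS=\PS(\G^U)=\PS(\LL)$, $\DD=\PS_D(\G)=\PS_D(\G^U)$ and $\EE=\PS_E(\LL)$. Write $\sigma$ and $\tau$ for largest carriers in $\G^U$ and $\LL$ respectively. Other notation refers to $\G^U$ unless we say otherwise. Fix a topological ordering of $\LL$; a member of $\PS$ is in $\EE$ exactly when its $\LL$-last vertex is in $E$.

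For an edge $u\leftrightarrow w$ as in the statement, we claim that
\begin{equation}\label{eqn:essential}
\text{some $B\in\PS$ has $u\in B$, $\{u,w\}\subseteq\sigma(B)$ and $B\sm\{u\}\notin\PS$.}
\end{equation}
Take $B'\notin\PS(\G)$ that has a carrier $S$ once $u\to w$ is added. Then $w\in S$, and we may enlarge $S$ to contain $u$. In $\G$ this set carries $B=B'\cup\{u\}$, so $u\notin B'$. In a topological ordering of the enlarged graph the last vertex of $B'$ is in $D$, so $B'\notin\PS$ by Corollary \ref{cor:proj}. This proves (\ref{eqn:essential}).

Suppose for a contradiction that $\DD\not\subseteq\EE$, and let $D^*$ be the union of the sets $\sigma(B)$ for $B\in\DD\sm\EE$. By Lemma \ref{lem:carrier}(d), $v\notin D^*$. As $D$ is connected, there is an edge $c\leftrightarrow z$ with $c\in D\sm D^*$ and $z\in D^*$. Choose $B_0\in\DD\sm\EE$ such that $T=\sigma(B_0)$ contains $z$, and let $t\notin E$ be the $\LL$-last vertex of $B_0$. By Lemma \ref{lem:carrier}(c) we may assume that $B_0=\st(T)\cup\{t\}$.

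\medskip\noindent
\emph{Step 1: if $B_0\subseteq B\in\PS$ and $c\in\sigma(B)$, then $B\in\EE$ and $[B\sm B_0,B]\subseteq\PS$.} The first claim holds because $c\notin D^*$. So $B$ and $B_0$ do not overlap in $\LL$, whereas $T\subseteq\sigma(B)$ by Lemma \ref{lem:carrier}(b). Now apply Proposition \ref{prop:margin}(b). Note also that the $\LL$-last vertex of such a $B$ is in $E$, and so is not in $B_0$.

\medskip\noindent
\emph{Step 2: $c$ is an ancestor of $z$.} Let $B\in\PS$ have $z\in B$ and $c,z\in\sigma(B)$. Then $\sigma(B)\cup T$ carries $(B\sm\{z\})\cup B_0$, so Step 1 gives $B\sm\{z\}\in\PS$. Hence (\ref{eqn:essential}) fails for $(u,w)=(z,c)$. Since $z\neq v$, the claim follows.

\medskip
Consequently $c\neq v$ and $z$ is not an ancestor of $c$, so (\ref{eqn:essential}) holds for $(u,w)=(c,z)$. Call any set $B$ with those properties a \emph{witness}. For a witness $B$, the vertex $c$ is in both $\st(\sigma(B))$ and $\st_\LL(\tau(B))$, by Lemma \ref{lem:carrier}(c). Also $c\notin B_0$, since otherwise Step 1, applied to $B\cup B_0$, would give $B\sm\{c\}\in\PS$.

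Let $S_0=\sigma(\{c,z\})$. This contains $c$ and $z$, and by Lemma \ref{lem:carrier}(b) it is contained in $\sigma(B)$ for every witness $B$. So it contains no child of $c$. Take a directed path from $c$ to $z$, and let $y$ be the last vertex on it that is outside $S_0$. Then $y\in\pa(S_0)$, and $S_0\cup T$ carries
\[
B_1\equiv\{c,y\}\cup B_0.
\]
By Step 1, $B_1\in\EE$ and $\{c,y\}\in\PS$.

\medskip\noindent
\emph{Step 3: if $B$ is a witness, then $\sigma(\{c,y\})$ is disjoint from $\sigma(B)$, and $B\cup\{y\}$ is a witness.} Since $y$ follows $c$, it lies in $\sigma(\{c,y\})$. By Lemma \ref{lem:carrier}(b) this set is therefore disjoint from $S_0$. It does not contain $c$, so it must contain a child of $c$. Hence it is not contained in $\sigma(B)$, and by the same lemma it is disjoint from $\sigma(B)$.

Thus $y\in\pa(\sigma(B))\sm\sigma(B)$ and $\sigma(B\cup\{y\})=\sigma(B)$. Suppose that $y\notin B$ and $B'=(B\cup\{y\})\sm\{c\}$ is in $\PS$. The last vertex of $\sigma(B)$ is not $c$, because $z$ follows $c$, so it is the last vertex of $B'$. Hence $\sigma(B')\subseteq\sigma(B)$. We may then delete $y$ from $B'$, and obtain $B\sm\{c\}\in\PS$, a contradiction.

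\medskip\noindent
\emph{Step 4: $y$ follows $c$ in the ordering of $\LL$, and $y\notin\tau(B)$ for every witness $B$ containing $y$.} Such a witness exists by Step 3, and it does not overlap $\{c,y\}$ in $\G^U$. Since $B\sm\{c\}\notin\PS$, Proposition \ref{prop:margin}(b) shows that they do not overlap in $\LL$ either. But $c\in\tau(B)$, so $c\notin\tau(\{c,y\})$. The $\LL$-last vertex of $\{c,y\}$ is therefore $y$, which lies in $\tau(\{c,y\})$ and hence not in $\tau(B)$.

\medskip\noindent
\emph{Step 5: if $B$ is a witness containing $y$, then so is $B^+\equiv B\cup B_0$.} The set $\sigma(B)\cup T$ carries $B^+$, so we need only rule out that $B_2=B^+\sm\{c\}$ is in $\PS$. Suppose that it is. By Steps 1 and 4, the $\LL$-last vertex $\ell$ of $B^+$ lies in $E$ and is not in $B_0\cup\{c\}$. So $B_0\subset B_2\in\EE$, and these two sets do not overlap in $\LL$.

If they overlap in $\G^U$, then Proposition \ref{prop:margin}(b) gives $B\sm\{c\}\in\PS$. If not, then $T$ is disjoint from $\sigma(B_2)$, so we may delete $\st(T)\sm B$ from $B_2$. The result still contains $\ell$, and so is in $\EE$. As $t\notin E$, Lemma \ref{lem:carrier}(c) applied to $\LL$ lets us delete $t$ too, if necessary. Again $B\sm\{c\}\in\PS$, which is a contradiction.

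\medskip
Finally, compare $B_1$ with the witness $B^+\supseteq B_1$. They overlap in $\G^U$, since both largest carriers contain $c$. By Steps 1 and 4 the $\LL$-last vertex of $B_1$ is $y$, so $y\in\tau(B_1)\sm\tau(B^+)$. By Lemma \ref{lem:carrier}(b) they do not overlap in $\LL$. Proposition \ref{prop:margin}(b) now gives $B^+\sm\{c\}\in\PS$, contradicting Step 5.
\end{proof}

\section{Structure Learning}\label{sec:main}

Let $p\in\N(\G_0)$, where $\G_0$ is an unknown graph with $n$ vertices and width $k$. A \emph{test} asks whether $p_U\in\N(\LL)$, for a set $U$ and graph $\LL$ of our choosing. A conditional independence between two variables is the special case in which $\LL$ is a DAG with one missing edge. Until Section \ref{sec:sample} we suppose that tests are answered correctly.

\begin{dfn}
The distribution $p$ is \emph{faithful} to $\G_0$ if $p_U\in\N(\LL)$ only when $\LL$ covers $\G_0$ on $U$.
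\end{dfn}

This extends the usual notion to nested constraints. There are finitely many tests, so by Lemma \ref{lem:alg}(a) almost every member of $\N(\G_0)$ is faithful. By Proposition \ref{prop:known}(b), the exceptions also lie in a proper algebraic subset of the latent variable model. Faithfulness depends upon $\G_0$ only through its nested model.

\begin{lem}\label{lem:window}
Let $p$ be faithful to $\G$, let $A$ be ancestral, and let $v\in U\subseteq A$. The window of $v$ in $\G_A$ is contained in $U$ if and only if $X_v\indep X_u\,|\,X_{U\sm\{v\}}$ for every $u\in A\sm U$.
\end{lem}

\begin{proof}
In the district factorization of $p_A$, the factors involving $x_v$ depend only upon the window. This proves the forward implication. Conversely, suppose $v\in\fa(D)\not\subseteq U$ for a district $D$ of $\G_A$. Choose $d_0\in D$ with $v\in\fa(\{d_0\})$, and a shortest bidirected path $d_0,\dots,d_j$ in $D$ with $\fa(\{d_j\})\not\subseteq U$. Let $u=d_j$ if $d_j\notin U$, and otherwise let $u$ be a parent of $d_j$ outside $U$. The path carries $B=\{v,d_0,\dots,d_j,u\}\subseteq U\cup\{u\}$. For small $t\neq0$ the distribution $\mu(1+t\chi_B)$ is in $\N(\G)$ and violates the independence. By faithfulness, so does $p$.
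\end{proof}

In particular, the window is $v$ together with its Markov blanket in $A$:
\[
W_A(v)\equiv\{v\}\cup\{u\in A\sm\{v\}: X_v\indep X_u\,|\,X_{A\sm\{u,v\}}\text{ fails}\}.
\]
Our algorithm maintains a set $A$ of vertices still under consideration, a set $F$ of vertices whose incoming edges have been settled, and a graph $\K$ that records those edges. The sets $A$ and $F$ may intersect.

\begin{alg}\label{alg:main}
Start with $A=V$, $F=\emptyset$, and $\K$ the graph on $V$ with no edges. Repeat the following until $A$ is empty, and then return $\K$.
\begin{enumerate}[1.]
\item Go through the childless vertices $v$ of $\K_A$ in increasing order of $|W_A(v)|$. For $U=W_A(v)$, list the graphs $\LL$ of least dimension subject to $p_U\in\N(\LL)$. Let $E$ denote the district of $v$ in $\LL$. Call a listed graph \emph{admissible} if $v$ is childless in it and, in the case that $v\in F$, also $E\subseteq F$ and $\LL[E]=\K[E]$. Stop at the first $v$ that has an admissible graph.
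\item If $v\notin F$, choose an admissible $\LL$ that minimizes $|\PS_E(\LL)|$. Add $E$ to $F$, and add the edges $\LL[E]$ to $\K$.
\item Remove $v$ from $A$.
\end{enumerate}
Ties are broken arbitrarily.
\end{alg}

\subsection{Main Results}

\begin{thm}\label{thm:main}
If $p$ is faithful to $\G_0$, then Algorithm \ref{alg:main} returns an ADMG equivalent to $\G_0$. Every set $U$ examined in step 1 has at most $k$ elements.
\end{thm}

\begin{proof}
We show by induction that, at the start of each round, $V\sm A\subseteq F$ and
\begin{equation}\label{eqn:inv}
\begin{gathered}
\text{there is a graph $\G$ equivalent to $\G_0$ in which $A$ is ancestral,}\\
\text{$F$ is a union of districts, and $\G[F]$ is the set of edges of $\K$.}
\end{gathered}
\end{equation}
This holds initially, and when $A=\emptyset$ it says that $\K=\G$. For any such $\G$, Lemma \ref{lem:window} shows that $W_A(v)$ is the window of $v$ in $\G_A$. By faithfulness and Proposition \ref{prop:margin}(a), the graphs listed in step 1 are exactly those that are tight for $\G$ on $U$. By Lemma \ref{lem:alg}(b), this is the same as being tight for $\G_A$.

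Some vertex is childless in $\G_A$. Its window $U$ is the family of its district in $\G_A$, so $|U|\leq k$ by Corollary \ref{cor:equal}, and $\G^U$ is admissible for it. Hence step 1 stops, and does so before reaching a larger window. Let $v$ be the vertex at which it stops, and $\LL$ an admissible graph.

\medskip
Suppose first that $v\in F$. If $v$ had a child $c$ in $\G_A$, then $c\notin F$, since $v$ is childless in $\K_A$. Also $c\in U$ and $\{v,c\}\in\PS(\G^U)=\PS(\LL)$. As $v$ is childless in $\LL$, the carriers of this pair in $\LL$ lie in $E$. But $\LL[E]=\G[E]$, so it has a carrier in $\G$ contained in $E\subseteq F$. This contradicts Lemma \ref{lem:carrier}(a), because its last vertex in $\G$ is $c$. So $A\sm\{v\}$ is ancestral, and (\ref{eqn:inv}) continues to hold with the same $\G$.

\medskip
Now suppose that $v\notin F$, and put $C=V\sm F$. This is a union of districts with $\fa(C)\subseteq A$, and it contains $v$ and all children of $v$ in $\G_A$. We modify $\G$ three times. Each time we change only edges that lie within $A$ and have all their arrowheads in $C$, so (\ref{eqn:inv}) is preserved as long as the result is an equivalent ADMG.

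First, $\fh_v(\G_A)$ is equivalent to $\G_A$ by Proposition \ref{prop:sink}, so it is tight for $\G$ on $A$. The two graphs share a topological ordering, and $C$ is a union of districts in both, so they have the same collection $\PS_C$. By Lemma \ref{lem:exchange} we may replace $\G[C]$ by $\fh_v(\G_A)[C]$. Hence there are graphs satisfying (\ref{eqn:inv}) in which $v$ has no child in $A$. Let $\G$ be one of these with as many directed edges as possible.

Second, replace $\G[C]$ by $\G^\dagger[C]$. This is justified in the same way, using Proposition \ref{prop:known}(c). No directed edge is lost, and $v$ gains no child, since it is not a parent of any vertex in $C$. So the number of directed edges is still maximal, and now no pair in $C$ is joined by two edges.

Let $D\subseteq C$ be the district of $v$, so that $U=\fa(D)$. Take an edge $u\leftrightarrow w$ in $D$ with $u\neq v$ and $w$ not an ancestor of $u$. The edge $u\to w$ is absent. If adding it did not enlarge $\PS(\G)$, then by Corollary \ref{cor:equal} we would obtain an equivalent graph, contradicting maximality. Proposition \ref{prop:district} therefore gives $\PS_D(\G)\subseteq\PS_E(\LL)$ for every admissible $\LL$. Since $\G^U$ is itself admissible, equality holds for the graph chosen in step 2.

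Third, Lemma \ref{lem:exchange} shows that $E=D$, and allows us to replace $\G[D]$ by $\LL[E]$. In the resulting graph $v$ still has no child in $A$. It therefore satisfies (\ref{eqn:inv}) for $A\sm\{v\}$, $F\cup E$ and the updated $\K$.
\end{proof}

There are $2^{\Theta(k^2)}$ graphs on a window of size $k$, but far fewer than this need to be tested.

\begin{thm}\label{thm:cost}
For faithful $p$, Algorithm \ref{alg:main} can be run with $\binom n2+n2^{O(k\log k)}$ tests, and in time $2^{O(k^2)}n^{O(1)}$ apart from the tests themselves.
\end{thm}

\begin{proof}
The initial windows require $\binom n2$ tests. The vertex removed in a round is childless in $\G_A$ for a suitable $\G$, and its removal alters only the district whose family is $U$. So only pairs within $U$ need to be tested again, and at most $k$ windows change. In all, at most $n(k+1)$ different windows are examined.

Fix one of them, $U$. Choose an ordering of $U$, a chain $U=R_0\supsetneq\dots\supsetneq R_j\neq\emptyset$ with each step labelled (i) or (ii), and a vertex $y\in U\sm R_j$. The corresponding \emph{elementary graph} has all bidirected edges, and all directed edges that agree with the ordering, except for:
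\begin{itemize}
\item directed edges from $R_{i-1}\sm R_i$ to $R_i$, for steps labelled (i);
\item bidirected edges between $R_{i-1}\sm R_i$ and $R_i$, for steps labelled (ii);
\item directed edges from $y$ to $R_j$.
\end{itemize}
There are at most $k!\,k^{k+1}2^k$ elementary graphs, and we test them all.

For any $\LL$, each requirement in Definition \ref{dfn:nested} says that the kernel reached along such a chain does not depend upon some $x_y$. The corresponding elementary graph contains $\LL$, and imposes that same requirement. Hence $p_U\in\N(\LL)$ if and only if every elementary graph containing $\LL$ passes its test. The list in step 1, and the choice in step 2, can then be found by enumeration in time $2^{O(k^2)}$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $n=k=2m+2$. Any deterministic procedure that uses tests to recover the equivalence class from every faithful distribution must, in the worst case, make at least $(m!)^2-1$ tests. Hence no bound of the form $n^{O(1)}2^{o(k\log k)}$ is possible.
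\end{thm}

\begin{proof}
We use sequential treatment designs of the kind studied by \citet{robins:86}. The vertices are $a_0,\dots,a_m$, $l_1,\dots,l_m$ and $y$. Consider the $(m!)^2$ orderings $\pi$ that begin with $a_0$, then alternate between $l$'s and $a$'s, starting with an $l$, and end with $y$. In $\G_\pi$ the parents of $a_j$ are all the earlier vertices, those of $l_i$ are the earlier $a$'s, and those of $y$ are $a_1,\dots,a_m$. Every pair from $l_1,\dots,l_m,y$ is joined by a bidirected edge. This graph has width $n$, and $\{a_0,y\}$ is the only pair with no carrier.

We may assume that every test has $U=V$, since we can append the other vertices to $\LL$ with all their predecessors as parents. Suppose that every pair is in $\PS(\LL)$. Then so is every non-empty $B$: if $\ell$ is its last vertex, it is carried by $\bigcup_{b\in B}\sigma_\LL(\{b,\ell\})$. Such a test is always passed, by Corollary \ref{cor:equal}.

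Consider any other $\LL$, and suppose that it covers $\G_\pi$. Then $\{a_0,y\}\notin\PS(\LL)$. By Proposition \ref{prop:margin}(b), for $i,j\geq1$ the sets $\{a_0,l_i,a_j\}$ and $\{y,l_i,a_j\}$ overlap in $\LL$ if and only if they overlap in $\G_\pi$. The latter happens exactly when $a_j$ precedes $l_i$. These comparisons determine $\pi$, so $\LL$ covers at most one of our graphs. In particular no two of them are equivalent.

Now answer `no' to every test that is not always passed. Each such answer excludes at most one ordering, and the procedure cannot stop while two remain.
\end{proof}

\subsection{Consistency}\label{sec:sample}

With real data it is undesirable to condition on nearly all the variables. By Lemma \ref{lem:window} we can avoid this: for $s=1,2,\dots$, we check which sets $U\ni v$ of size $s$ satisfy the independences in that lemma. The first one found for $v$ is its window. This produces the windows in the order required by step 1, and by Theorem \ref{thm:main} it never goes beyond $s=k$. The resulting version makes $n^{k+2}+n2^{O(k\log k)}$ tests at most, each on at most $k+1$ variables.

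Let $\hat p$ be the empirical distribution of $N$ independent observations. For a threshold $\eta>0$, declare a test to be passed if the total variation distance from $\hat p_U$ to $\N(\LL)$ is less than $\eta$. Let $r=\max_v|\X_v|$. Let $\delta$ be the least distance from $p_U$ to $\N(\LL)$ over the tests with $|U|\leq k+1$ that $p$ fails, or 1 if there are none. By Lemma \ref{lem:alg}(a), $\delta>0$.

\begin{cor}\label{cor:sample}
Let $p$ be faithful to $\G_0$, let $\eta\leq\delta/2$, and let $0<\alpha<1$. If
\[
N\geq\frac{r^{k+1}\log2+(k+1)\log n+\log(1/\alpha)}{2\eta^2},
\]
then with probability at least $1-\alpha$ the output is equivalent to $\G_0$. With $\eta=N^{-1/4}$, almost surely the output is equivalent to $\G_0$ for all large $N$.
\end{cor}

\begin{proof}
There are at most $n^{k+1}$ non-empty sets $U$ with $|U|\leq k+1$, and at most $2^{r^{k+1}}$ events for each. By Hoeffding's inequality, all the distances from $\hat p_U$ to $p_U$ are less than $\eta$, except with probability at most $n^{k+1}2^{r^{k+1}}e^{-2N\eta^2}$. In that case every test on these sets is answered correctly, and Theorem \ref{thm:main} applies. The second claim follows from the Borel--Cantelli lemma.
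\end{proof}

\begin{rmk}
As with methods based on conditional independence, $\delta$ may be very small. The output is a single member of the equivalence class, and only features shared by the whole class have a causal interpretation. The algorithm is correct for every ADMG, but a graph of bounded degree may have large districts, and we do not know whether such graphs can always be learned with polynomially many tests.
\end{rmk}

\section{Examples}\label{sec:exm}

\begin{exm}
Let $\G_0$ be the graph in Figure \ref{fig:intro}(a), which has width 4. The smallest windows are those of $a$ and $b$, and we take $v=a$. The margin over $\{a,b,1\}$ satisfies only $X_a\indep X_b$. Step 2 prefers $a\leftrightarrow1\leftarrow b$ to $a\leftrightarrow1\leftrightarrow b$, and $a$ is removed.

The vertices 2, 3 and 4 all have the window $\{1,2,3,4\}$. There is no admissible graph for 2, since the sets $\{2,3\}$ and $\{1,2,4\}$ violate (\ref{eqn:removable}). The sets $\{1,3\}$ and $\{3,4\}$ rule out 3 in the same way. For $v=4$ the graph in Figure \ref{fig:intro}(b) is admissible, but step 2 chooses the smaller district $\{2,4\}$, and records $1\to2\leftrightarrow4\leftarrow3$.

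Once 4 is removed, both 2 and 3 have the window $\{1,2,3\}$, whose margin is unrestricted. We have settled that 1 is the only parent of 2, so an admissible graph for 2 would have no carrier for $\{2,3\}$. We therefore remove 3, recording $1\to3\leftarrow2$, and then remove 2, 1 and $b$. The output is $\G_0$ with $a\leftrightarrow1$ in place of $a\to1$, which is an equivalent graph.
\end{exm}

\begin{exm}
Consider a longitudinal study with $m$ periods. Each period is a copy of the subgraph on $\{1,2,3,4\}$ in Figure \ref{fig:intro}(a), and its final response is a parent of the next period's first treatment. Keep these linking edges fixed, and permute the roles of 2, 3 and 4 within each period. This gives $6^m$ graphs with identical conditional independences, so FCI has the same output for all of them. Their parameterizing sets differ, so no two are equivalent. Each has width 4, and Algorithm \ref{alg:main} finds the correct class with $O(m^2)$ tests.
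\end{exm}

\appendix

\section{Perturbations of a Margin}\label{sec:app}

Here we show that the distributions in (\ref{eqn:families}) lie in $\N(\LL)$. Since $\LL$ covers $\G$, the polynomial equations defining $\N(\LL)$ hold for the margin of every function $\mu Z_V$ in Lemma \ref{lem:polymer}, whether or not that function is positive. They also hold for limits of such margins. The functions in (\ref{eqn:families}) are positive for small $s,t$, so it is enough to exhibit them as limits of this kind. We do so by making the omitted variables indicate rare events.

Let $S$ be the largest carrier of $B$ in $\G^U$. Let $Y$ consist of the vertices outside $U$ that have a directed path to $S$ with no interior vertex in $U$. Put $R=S\cup Y$, and let $R_1,\dots,R_m$ be the districts of $\G_R$. By the definition of latent projection,
\[
\pa_\G(R)=\pa_{\G^U}(S)\cup Y.
\]
For $y\in Y$ let $I_y=\{i:y\in\fa(R_i)\}$, and let $Y'=\{y\in Y:|I_y|\geq2\}$. Each bidirected edge of $\G^U$ within $S$ comes from a path in $\G_R$, all of whose directed edges leave vertices of $Y$. Each vertex of $Y$ is also joined to $S$ by such a path. Since $S$ is connected in $\G^U$, every non-empty proper subset of $\{1,\dots,m\}$ contains some but not all of $I_y$, for at least one $y\in Y'$.

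For each $u\in U$, and each $i$ with $u\in\fa(R_i)$, choose a function $\phi_{iu}$ of $x_u$ as follows.
\begin{itemize}
\item If $u\in\st(R_i)$, take $\phi_{iu}=\chi_u$. If in addition $u\notin B$, then $u\in\pa_{\G^U}(S)$, so $u\in\pa(R_j)$ for some $j\neq i$. For one such $j$ take $\phi_{ju}=1/\chi_u$; note that $\chi_u$ is nowhere zero.
\item If $u\in B$ is in none of the sets $\st(R_i)$, take $\phi_{iu}=\chi_u$ for one index $i$.
\end{itemize}
All the other functions are 1. The product of all the $\phi_{iu}$ is then $\chi_B$.

For $y\in Y'$ let $\mu_y(0)=\varepsilon$ and $\chi_y=\mathbf{1}\{x_y=0\}-\varepsilon$. The mean of $\chi_y^j$ is at most $\varepsilon$ in absolute value for $j\geq1$. For $j\geq2$ it is $\varepsilon(1+o(1))$ as $\varepsilon\to0$. Define
\[
h_i=\prod_{u\in U\cap\fa(R_i)}\phi_{iu}\prod_{y\in Y'\cap\fa(R_i)}\varepsilon^{-1/|I_y|}\chi_y,
\]
and multiply $h_1$ by $t$. A vertex of $Y\cap\st(R_i)$ has a child in another $R_j$, and so lies in $Y'$. Hence the pairs $(R_i,h_i)$ satisfy the conditions of Lemma \ref{lem:polymer}, and $Z_V=\prod_i(1+h_i)$.

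Now average over the variables outside $U$. The term indexed by a non-empty set $I$ is bounded by a constant multiple of
\[
\prod_{y\in Y':\,I\cap I_y\neq\emptyset}\varepsilon^{1-|I\cap I_y|/|I_y|}.
\]
This tends to zero unless $I=\{1,\dots,m\}$, and that term tends to $t\chi_B$. So the margin tends to $\mu_U(1+t\chi_B)$, which is the first family.

For the second family, suppose first that $B_2\in\PS_C(\G^U)$. By Corollary \ref{cor:proj} we may apply Lemma \ref{lem:polymer} directly, to the pairs $(\sigma_\G(B_1),s\chi_{B_1})$ and $(\sigma_\G(B_2),t\chi_{B_2})$. Otherwise $\kappa=1$, and the set $R$ constructed above for $B=B_2$ is disjoint from $C$. Adding the pair $(\sigma_\G(B_1),s\chi_{B_1})$ then multiplies $Z_V$ by $1+s\chi_{B_1}$, which is a function of $x_U$. The margin tends to $\mu_U(1+s\chi_{B_1})(1+t\chi_{B_2})$, as required.

\end{document}
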